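# Maximum Clique for Objects Inscribed in a Circle in Optimal O(n log n) Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic $O(n\log n)$-time algorithms for maximum clique in circle trapezoid graphs, circle graphs and circular-arc graphs, and an $O(N\log N)$-time algorithm for polygon-circle graphs with $N$ polygon vertices. These bounds are optimal and also hold for bounded integer weights. The previous best bounds were larger by a logarithmic factor. We also reduce the preprocessing time for range longest increasing subsequence (LIS) length queries from $O(n\log^2 n)$ to $O(n\log n)$. All results follow from a new algorithm for evaluating rectilinear comparator networks.

## 1. Introduction

A *circle trapezoid* is the convex hull of two disjoint arcs of a circle. Koo and Moschetti [KM26] find a maximum weight clique among $n$ circle trapezoids in $O(n\log^2 n)$ time, improving the $O(n^2\log n)$ bound of [FMW97]. Even for unit weights, no better worst-case bound was known for any of the following problems.

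| Problem, unit weights | Previous best | This paper |
|---|---|---|
| Clique in circle trapezoid graphs | $O(n\log^2 n)$ [KM26] | $O(n\log n)$ |
| Clique in polygon-circle graphs | $O(N\log^2 N)$ [KM26] | $O(N\log N)$ |
| Clique in circular-arc graphs | $O(n\log^2 n)$ [MPS26] | $O(n\log n)$ |
| Clique in circle graphs | $O(n\log^2 n)$ [Tis15] | $O(n\log n)$ |
| Preprocessing for range LIS lengths | $O(n\log^2 n)$ [Tis15, GGK25, Kor26] | $O(n\log n)$ |

Bhattacharya and Kaller [BK97] asked for an $O(n\log n)$ algorithm for circular-arc graphs. The question is repeated in [MPS26], and [KM26] asks it for all four classes, with and without weights. We settle it for unit weights and bounded integer weights. As in those papers, the input is the list of objects, and all endpoints are distinct.

**Theorem 1.** A maximum clique can be found deterministically in $O(n\log n)$ time in circle trapezoid, circle and circular-arc graphs, and in $O(N\log N)$ time in polygon-circle graphs. More generally, for positive integer weights of total $U$, a maximum weight clique can be found in $O(U\log U)$ time. For polygons, $U$ counts each weight once per vertex.

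A set of red and blue points is *compatible* if no red point in it exceeds a blue point in it in both coordinates.

**Theorem 2.** After $O(n\log n)$ preprocessing, each of the following can be computed in $O(\log n)$ time:

1. for $n$ red and blue points, the largest size of a compatible subset within a query quadrant $(-\infty,X]\times(-\infty,Y]$, or within a query axis-parallel strip;
2. for a sequence of $n$ numbers, the LIS length of a query range of indices.

**Scope.** Theorem 1 improves the bound of [KM26] whenever the weights are positive integers of average $o(\log n)$. We do not improve their bound for arbitrary real weights.

**Model and tools.** Input coordinates are accessed only by comparisons. Everything else runs on a word RAM with logarithmic word size. We use three standard deterministic structures:

- priority queues on $\{0,\dots,n-1\}$, with $O(n)$ setup time and $O(\log\log n)$ time per operation [vEB77];
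- integer sets of size at most the word length, with insertion, deletion and rank in $O(1)$ time [PT14];
- planar dominance counting, with $O(n\log n)$ preprocessing and $O(\log n)$ query time [Cha88].

**Approach.** We compute a sticky braid product in the sense of Tiskin [Tis15], viewed as a comparator network [KT09]. Tiskin halves the instance and spends $O(n\log n)$ time merging. We instead recurse on about $\sqrt n$ columns and about $\sqrt n$ rows, a pattern known from range searching [ABR00]. Each level doubles the total size and roughly halves the logarithm of the instance size. The main work is to separate the rows from the columns without increasing their sizes, and to recombine them in $o(\log n)$ time per element.

We also borrow the logarithmic method [BS80], buffering [Arg03] and packed counters [Die89]. Deferring sweeps while maintaining only the set of keys is an idea from the standard solution to the problem "Sushi" (JOI Spring Camp 2016).

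## 2. Networks and diagrams

The *comparator* $c_i$ replaces entries $i,i+1$ of a list of keys by their minimum and maximum, in that order. A *network* is a sequence of comparators. We draw it with *wires* that cross at every comparator, so a key need not stay on its wire. A network is *reduced* if no two wires cross twice. Two networks are *equivalent* if they compute the same function.

Run a network on a strictly decreasing list, and pair each input position with the output position that its key reaches. We call these pairs the *strands* of the network.

**Fact 3.** The strands of a reduced network are the endpoint pairs of its wires. Networks with the same strands are equivalent.

*Proof.* This is the standard theory of the 0-Hecke monoid. On a decreasing input, every comparator of a reduced network swaps its keys, which gives the first claim. Comparators are idempotent and satisfy the braid and commutation relations. By the word property [BB05, Theorem 3.3.1], reduced networks with the same wire permutation are therefore equivalent.

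If appending $c_i$ to a reduced network makes two wires cross again, its permutation has a reduced word ending in $c_i$, so the new comparator is redundant. Hence every network is equivalent to a reduced one. ∎

We use two operations.

- **Extracting** the wire at position $a$ of a list of length $m$ means applying $c_a,\dots,c_{m-1}$ and removing the last key. The other wires keep their order. A sequence of extractions is a reduced network.
- An **exchange** $(Y,X)\to(X',Y')$ of adjacent lists crosses every wire of $Y$ with every wire of $X$ once, and has no other crossings. When $|Y|=1$, we say that $X'$ arises from $X$ by a **sweep**. A sweep adds one key and expels the largest. A general exchange performs $|Y|$ sweeps on $X$, so $X'$ consists of the $|X|$ smallest keys of the two lists.

Reversing both the order of positions and the order of keys maps networks to networks. Every notion thus has a *mirrored* version. In an exchange, $Y'$ arises from $Y$ by mirrored sweeps.

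A **diagram** is a set of wires in a rectangle. Each wire consists of alternating rightward and upward segments, starts on the left or bottom side, and ends on the right or top side. Its two ends are *terminals*. No two segments are collinear. At each crossing, the larger key continues upward and the smaller continues rightward.

Reading the crossings by increasing $x+y$ turns a diagram into a network, with these orders:

- inputs: the bottom side from right to left, then the left side from bottom to top;
- outputs: the right side from bottom to top, then the top side from right to left.

Reflection in the line $x=y$ corresponds to mirroring.

A wire without bends is *straight*. On a decreasing input, the key of a vertical straight wire is larger than every key that can reach it, since those keys entered to its left. So it keeps its key and changes no other. The same holds for horizontal straight wires by symmetry. **Straight wires can therefore be ignored when computing strands.** We represent a diagram by its bends, with their coordinates and turning directions.

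**Theorem 4.** The strands of a diagram with $n$ bends and no straight wires can be computed in $O(n\log n)$ time.

Sections 3–5 prove Theorem 4. Section 6 derives Theorems 1 and 2.

## 3. Data structures

Let $n_0$ be the size of the original instance and $n\le n_0$ the size of the current recursive instance. Keys lie in $\{0,\dots,n-1\}$. Logarithms are binary. Put

$$
\beta=\max\{2,\lfloor(\log n_0)^{1/4}\rfloor\},\qquad \lambda=\log n,\qquad \tau=1+\frac{\lambda}{\log\beta},\qquad h=\lceil\lambda^{1/3}\rceil,\qquad \Delta=2^{\lceil\lambda/h\rceil}.
$$

Then $\Delta^h\ge n$. Since $\log\log n=O(h)$, priority queue operations and sorting cost $O(h)$ per key. Lookup tables indexed by $O(\beta\log\beta)$ bits are built once, in $O(n_0)$ time. All operation costs below are amortized.

### 3.1 Extractions

**Lemma 5.** A list of $m\le n$ distinct keys can be preprocessed in $O(m+1)$ time so that any remaining wire, named by its initial position, can be extracted in $O(\tau)$ time. The current list can be written out in $O(mh+1)$ time.

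*Proof.* Let $x_1,\dots,x_m$ be the initial list. Let $A$ be the set of extracted wires, and $C$ the set of initial positions of the extracted keys.

*Writing out the list.* By Fact 3, the extractions so far are equivalent to the following reduced network. Each wire $i\notin A$, in increasing order, moves across all wires of $A$ preceding it. Then the wires of $A$ are permuted among themselves.

Wire $i$ emerges with the smallest of its own key and the keys on the wires it crosses. So the following scan outputs the current list: for $i=1,\dots,m$, insert $x_i$ into a priority queue, and if $i\notin A$, remove and output the minimum. The keys left in the queue are the extracted keys.

*The next extracted key.* Call $S\subseteq[1,m]$ *feasible* if $|S\cap[1,i]|\le|A\cap[1,i]|$ for all $i$. After step $i$, the queue has $|A\cap[1,i]|$ keys, including those indexed by $C\cap[1,i]$. Thus $C$ is feasible.

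Fix a threshold $z$. The number $u_i$ of keys $\ge z$ in the queue after step $i$ satisfies

$$u_i=\min\{u_{i-1}+[x_i\ge z],\ |A\cap[1,i]|\}.$$

By induction, a feasible set contains at most $u_i$ positions $j\le i$ with $x_j\ge z$. Taking $i=m$ gives:

$$\text{for every }z,\text{ no feasible set indexes more keys}\ge z\text{ than }C\text{ does.}\tag{1}$$

Put $d(i)=|A\cap[1,i]|-|C\cap[1,i]|\ge0$, so $d(0)=0$. Suppose wire $a$ is extracted next, and let $p<a$ be the largest index with $d(p)=0$. The extraction adds $a$ to $A$ and one new position $j$ to $C$. It changes $d(i)$ by $[i\ge a]-[i\ge j]$, so the new set is feasible exactly when $j>p$. Applying (1) after the extraction shows that the extracted key is

$$\max\{x_j: j>p,\ j\notin C\}.$$

It remains to find $p$ and this maximum. We use two static trees of degree at most $\beta$ and height $O(\tau)$, spending $O(1)$ time per visited node.

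*Finding $p$.* The leaves of the first tree represent $d(0),\dots,d(m)$. For each child $u$ of a node $v$, let $\delta_u\ge0$ be the minimum of $d$ below $u$ minus the minimum below $v$. A subtree contains a zero exactly when all the values $\delta$ on its path from the root vanish. If each node knows which of its children have $\delta_u=0$, we can walk toward leaf $a$, find the rightmost subtree to its left that contains a zero, and descend to $p$.

An extraction adds $+1$ to one suffix of $d$ and $-1$ to another. Each addition affects the values $\delta$ only at the nodes of one root-to-leaf path, which we process bottom-up. Under $+1$, a node's minimum rises exactly when all children with $\delta_u=0$ rise. Under $-1$, it falls exactly when one of them falls. Each $\delta_u$ changes by at most one.

Store $\delta_u=b_u+e_u$. After every $\beta$ updates to a node, reset $b_u:=\delta_u$ and $e_u:=0$ for its children. Then $|e_u|\le\beta$. The values $\min(b_u,\beta+1)$ and $e_u$ of all children fit in $O(\beta\log\beta)$ bits and determine which $\delta_u$ vanish. Table lookup gives the required constant time.

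*Finding the maximum.* The leaves of the second tree hold the keys $x_j$ with $j\notin C$. Each node keeps the maxima of its nonempty children in the structure of [PT14], and packs their ranks into one word. A deletion replaces one value per node on a path. Table lookup updates the ranks and identifies the largest child in any suffix of children. ∎

Extracting all wires in decreasing order of their final positions applies any reduced network. So a reduced network on $m$ wires, given by its permutation, can be applied in $O(m\tau+1)$ time.

### 3.2 Bags

**Lemma 6.** Disjoint sets of keys, called *bags*, can be maintained at the following costs.

| Operation | Cost |
|---|---|
| Make a bag from $p$ keys | $O(ph+1)$ |
| Destroy a bag of $p$ keys and list them | $O(p+1)$ |
| Delete a given key from a given bag | $O(h)$ |
| Unite two bags | $O(1)$ |
| Split a bag into its $r$ smallest keys and the rest | $O(\Delta h)$ |

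*Proof.* A bag is a partial $\Delta$-ary trie of depth at most $h$. A node is either *expanded*, with all $\Delta$ children present, or has no children. Each node stores the number of keys in its subtree and a doubly linked *buffer*. Each key lies in the buffer of one node on its trie path and records the depth of that node. The potential is a sufficiently large constant times

$$\sum_{\text{keys}}(h-\text{depth})+\Delta\cdot\#\{\text{expanded nodes}\}.$$

To make a bag, put its keys in the root buffer. To destroy a bag, traverse it; the expanded nodes pay for the traversal. To delete a key, unlink it and update the counts along its path.

To unite two nodes, concatenate their buffers and add their counts. If at most one is expanded, keep its children. If both are, unite corresponding children recursively. The expanded node that disappears pays for these $\Delta$ calls.

A split is trivial if one part is empty. Otherwise the node has at least two keys, so its depth is less than $h$. Expand it if necessary and move its buffered keys to its children, which the potential pays for. Recursively split the child containing rank $r$. Distribute the other children between this node and one new expanded node, filling vacant places with empty nodes. The remaining work and the potential increase are $O(\Delta)$ per level. ∎

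### 3.3 Blocks

The next lemma lets us skip sweeps, as long as we know the current set of keys.

**Lemma 7.** Let $X$ arise from $\hat X$ by sweeps. Extract the same wire from both, obtaining keys $z,\hat z$ and remaining lists $X^-,\hat X^-$. Then $z=\min(\hat z,\max X)$, and $X^-$ arises from $\hat X^-$ by sweeps.

*Proof.* Let $m=|X|$. A sweep commutes with applying $c_i$ to $X$. Indeed, on $m+1$ wires, "$c_{i+1}$, then $c_1,\dots,c_m$" and "$c_1,\dots,c_m$, then $c_i$" are reduced networks with the same permutation. We may therefore apply the comparators of the extraction to both lists and assume that the last wire is extracted.

A sweep of a list acts as a sweep on its first $m-1$ entries, which proves the second claim.

We prove $x_m=\min(\hat x_m,\max X)$ by induction on the number of sweeps. It holds initially. In a sweep, let $u$ be the key compared with $x_m$. It is at least as large as each of the first $m-1$ new entries.

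- If $u<x_m$, the new last entry is $u$. It is the new maximum, and $u<x_m\le\hat x_m$.
- Otherwise the last entry remains $x_m$, and the new maximum lies between $x_m$ and the old maximum.

In both cases the identity persists. ∎

A **block** represents a list $X$ by two things: a bag containing the keys of $X$, and the structure of Lemma 5 for a list $\hat X$ from which $X$ arises by sweeps. Blocks and mirrored blocks support four operations.

1. **Create** a block from an explicit list of $m$ keys in $O(mh+1)$ time, taking $\hat X=X$.
2. **Exchange** a mirrored block $Y$ with a block $X$ that follows it, in $O(\Delta h)$ time. Unite their bags and split off the $|X|$ smallest keys. Nothing else needs to change.
3. **Extract** $p$ named wires in a given order, in $O(p(\tau+h)+\Delta h)$ time. First obtain the $p$ largest keys of the bag in sorted order, by splitting them off, listing and sorting them, and putting them back. Before each extraction, $\max X$ is the largest of these keys not yet deleted. Get $\hat z$ from Lemma 5, compute $z$ by Lemma 7, and delete $z$ from the bag.
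4. **Dissolve** a block into an explicit list in $O(mh+\Delta h)$ time, where $m$ is its length at creation. Write out $\hat X$. Then extract all wires from last to first as in operation 3, reading each $\hat z$ directly from that list.

## 4. Grids of channels

A **channel** with $K$ stages holds a list, initially $X_0$. Stage $t$ has three steps:

- **(a)** Apply a network to the list and remove a suffix $E_t$.
- **(b)** Exchange an external list $Y_t$ with the current list, $(Y_t,X)\to(X',Y'_t)$, and keep $X'$.
- **(c)** Prepend an external list $F_t$ and apply a network.

After stage $K$, the channel applies a final network and outputs its list $X_{\rm out}$. All networks and lengths are fixed in advance. A channel is thus a network

$$(F_K,Y_K,\dots,F_1,Y_1,X_0)\ \longmapsto\ (X_{\rm out},Y'_K,E_K,\dots,Y'_1,E_1).$$

Its **skeleton** is the network obtained by omitting every step (b) and the lists $Y_t,Y'_t$.

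**Lemma 8.** Channels with the same lengths and the same skeleton strands are equivalent.

*Proof.* Run a channel on a decreasing input. At stage $t$, every key of $Y_t$ exceeds every key in the current list. So every comparator of the exchange swaps, giving $X'=X$ and $Y'_t=Y_t$. The other keys move as they do in the skeleton. The skeleton's strands therefore determine the channel's strands, and Fact 3 applies. ∎

Every channel consequently has an equivalent *simple* channel, defined as follows. Its list has one wire for each skeleton strand that has entered and not yet left, in input order. Step (c) only prepends. Step (a) extracts the wires whose strands end in $E_t$, last one first. The final step extracts all remaining wires in the same way. This skeleton is reduced, because two wires can cross only when the first of them is extracted. So it has the prescribed strands.

A **grid** consists of channels called *rows* and mirrored channels called *columns*. At cell $(i,j)$, stage $j$ of row $i$ is coupled with stage $i$ of column $j$:

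1. The row removes a suffix $E$, and the column removes a prefix $F$.
2. The column's remaining list $Y$ is exchanged with the row's remaining list $X$.
3. The row prepends $F$, and the column appends $E$.

The networks of steps (a) and (c) are applied as usual.

**Lemma 9.** Consider a grid with at most $K\le n$ rows and at most $K$ columns. Suppose the skeleton strands of all channels are given, and there are $O(n)$ of them in total. For distinct input keys in $\{0,\dots,n-1\}$, the outputs can be computed in time

$$O\bigl(n(\tau+h^2)+K^2\Delta^3h^3\bigr).$$

*Proof.* The external lists supplied to a row depend only on the grid's inputs and on earlier rows. So each row can be replaced by its simple channel without changing the grid's outputs. The result is again a grid, and we then replace the columns in the same way.

We simulate the new grid cell by cell in row-major order. We describe the rows; the columns are mirrored. Each key belongs to at most one bag at any time, as Lemma 6 requires.

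*Representation and step (c).* A row's list is a concatenation of blocks. Its initial list is one block, which is never merged. Step (c) prepends a block of rank $0$, possibly empty. Whenever the first $\Delta$ blocks have equal rank, dissolve them and create one block of the next rank from their concatenation. Each wire records its block and its position when that block was created.

A block of rank $r$ accounts for $\Delta^r$ stages, so $r\le h$. A row therefore has $O(\Delta h)$ blocks at any time and creates $O(K)$ such blocks in total. Each skeleton strand belongs to at most $h+1$ of them over time. Creating and dissolving these blocks costs $O(nh^2+K^2\Delta h)$ over the whole grid.

*Step (b).* Move each column block across each row block by adjacent exchanges. This takes $O(\Delta^2h^2)$ exchanges, hence $O(\Delta^3h^3)$ time per cell.

*Step (a) and the final step.* Let the blocks be $X_1,\dots,X_q$, and suppose $p$ wires leave.

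1. Extract the departing wires from each $X_k$, in their prescribed relative order. This leaves a block $X_k^-$ followed by an explicit list $G_k$. Store $G_k$ as a mirrored block.
2. For $k=q-1,\dots,1$, exchange $G_k$ successively with $X_{k+1}^-,\dots,X_q^-$.
3. Dissolve $G_1,\dots,G_q$. Use Lemma 5 to apply the reduced network that puts their wires in the required order.

The last network crosses no two wires of the same $G_k$, as these are already in the right order. So no pair crosses twice in the three steps. By Fact 3, they are equivalent to the prescribed extractions. Their cost is $O(p(\tau+h)+\Delta^3h^3)$.

Each skeleton strand leaves once, so the values $p$ sum to $O(n)$. Adding the costs proves the lemma. ∎

## 5. The recursion

### 5.1 Horizontal and vertical forms

Let $D$ be a diagram with $b$ bends, possibly with straight wires. Classify its strands as LT, LR, BT or BR by the sides they join (left, bottom, top, right). Keys move only rightward and upward. So an LR strand either belongs to a straight wire or ends strictly higher than it starts.

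The **horizontal form** $H(D)$ is a diagram in the same rectangle, with the same left and right terminals. It has one wire for each LT, LR or BR strand. Straight horizontal wires are retained. Every other wire has exactly one vertical segment. We place these segments from left to right as follows.

1. First come the LT strands, in the left-to-right order of their top terminals in $D$. Each wire runs right from its left terminal and then up to the top side.
2. Next come the non-straight LR strands, by decreasing starting height. Each wire runs right, then up to its final height, then right.
3. Next we mark a vertical line, the **gate**.
4. Last come the BR strands, by decreasing final height. Each wire runs up from the bottom side and then right to its terminal. These wires do not cross one another.

The **vertical form** $V(D)$ is obtained by reflecting $D$ in the line $x=y$, taking the horizontal form, and reflecting back. Its wires correspond to the BR, BT and LT strands, and its gate is horizontal.

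The form $H(D)$ defines one stage of a channel. The part before the gate is step (a), with $E$ the keys on the LT wires. The part after the gate is step (c), with $F$ the keys on the BR wires. Likewise, $V(D)$ defines one stage of a mirrored channel. Let $J(D)$ be the network obtained by coupling these two stages as in a grid cell.

**Lemma 10.** The forms $H(D)$ and $V(D)$ are reduced and have at most $b$ bends each. The network $J(D)$ is reduced and has the same strands as $D$.

*Proof.* Consider two non-straight wires of $H(D)$. The earlier vertical segment can cross the later wire only on that wire's initial horizontal segment. This requires the earlier wire to be LT, because LR wires are ordered by decreasing starting height and BR wires have no initial horizontal segment. The later vertical segment can cross the earlier wire only on that wire's final horizontal segment, which an LT wire does not have. So the two wires cross at most once. A straight wire also crosses every other wire at most once. Hence $H(D)$ is reduced.

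The form $H(D)$ has one bend for each left or right terminal that is not on a straight wire. In $D$, the horizontal segment at such a terminal ends in a bend, and distinct terminals give distinct bends. Thus $H(D)$ has at most $b$ bends. The claims for $V(D)$ follow by symmetry.

In $J(D)$, the LT wires leave $H(D)$ in the order of their final terminals and do not cross one another in $V(D)$. They therefore reach the correct terminals. The BR wires are symmetric, and the LR and BT wires are correct by construction. The crossings are distributed as follows.

| Part of $J(D)$ | Types that can cross |
|---|---|
| $H(D)$ before its gate | LT–LT, LT–LR, LR–LR |
| $V(D)$ before its gate | BR–BR, BR–BT, BT–BT |
| The exchange | LR–BT |
| $H(D)$ after its gate | LR–BR |
| $V(D)$ after its gate | BT–LT |

Each part is reduced, and no pair of types occurs in two parts. So $J(D)$ is reduced, and its strands are its wires. ∎

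If we cut a diagram by vertical lines and replace each piece by its horizontal form, the result is again a diagram. Indeed, left and right terminals and straight horizontal wires are retained, and every new horizontal segment touches a side of its piece. Each horizontal line therefore still carries at most one segment. The symmetric statement holds for vertical forms.

### 5.2 One recursive step

**Proposition 11.** Let $D$ have $n$ bends and no straight wires, with $n$ sufficiently large, and put $s=\lceil\sqrt{n\Delta^3h^3}\rceil$. The strands of $D$ can be computed in $O(n(\tau+h^2))$ time plus recursive calls on diagrams with at most $s$ bends each and at most $2n$ bends in total.

*Proof.* The diagram has at most $n$ wires. It suffices to evaluate it on a decreasing list of keys from $\{0,\dots,n-1\}$. Straight wires are omitted from all recursive calls.

*Step 1: make the vertical slabs reduced.* Cut $D$ by vertical lines avoiding all bends into $O(n/s)$ slabs $D_j$, each with at most $s$ bends. This is possible because a vertical line contains at most two bends. Compute the strands of every $D_j$ recursively.

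By Lemma 10 and Fact 3, $D_j$ is equivalent to $J(D_j)$. Read $J(D_j)$ as three consecutive networks:

1. the part of $V(D_j)$ before its gate, acting only on the bottom inputs;
2. a diagram $D'_j$, consisting of $H(D_j)$ and one straight vertical wire next to the gate for each BT strand;
3. the part of $V(D_j)$ after its gate, acting only on the top outputs.

The diagram $D'_j$ is reduced and has no more bends than $D_j$. Let $D'$ consist of all the $D'_j$ side by side. It has at most $n$ bends and at most $n$ wires.

The first networks act directly on inputs of $D$, and the third networks directly produce outputs of $D$. They are reduced and their permutations are known, so Lemma 5 applies them all in $O(n\tau)$ time. It remains to evaluate $D'$.

*Step 2: form a grid.* Cut $D'$ by horizontal lines avoiding all bends into $O(n/s)$ slabs with at most $s$ bends each. Together with the vertical cuts, this gives cells $C_{ij}$.

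Each cell is part of the reduced diagram $D'_j$, so its strands are simply its wires. Every wire of $D'_j$ has at most two bends. We find the non-straight wires of all cells by clipping each wire to the cells containing its bends. The straight wires of a cell are never listed.

Replace every $C_{ij}$ by the equivalent network $J(C_{ij})$. The result is a grid of channels. The skeleton of row $i$ is the diagram $H_i$ formed by placing $H(C_{i1}),H(C_{i2}),\dots$ side by side. The skeleton of column $j$ is the diagram $V_j$ formed by stacking $V(C_{1j}),V(C_{2j}),\dots$.

By Lemma 10, each $H_i$ has at most $s$ bends. The $H_i$ have at most $n$ bends in total, and so do the $V_j$. A straight wire of any $H_i$ or $V_j$ is a straight wire of $D'$. All skeletons together therefore have $O(n)$ wires.

*Step 3: find the skeleton strands.* Compute the strands of every $H_i$ recursively.

The columns need no recursion, because each $V_j$ is reduced. To see this, note that every wire of $V_j$ corresponds to a portion of a single wire of $D'_j$. Both $C_{ij}$ and $J(C_{ij})$ are reduced with the same permutation, so the same pairs of wires cross in them. Two crossings between the same wires of $V_j$ would thus give two crossings between the same wires of $D'_j$, which is impossible. We obtain the strands of $V_j$ by following its wires.

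*Step 4: evaluate.* Apply Lemma 9 with $K=O(n/s)$. By the choice of $s$, we have $K^2\Delta^3h^3=O(n)$, so this takes $O(n(\tau+h^2))$ time.

Constructing the forms and replacing coordinates by ranks takes $O(n+K^2)=O(n)$ time, by radix sorting the bends and non-straight strands of all pieces together. The recursive calls in Steps 1 and 3 each involve at most $n$ bends in total. ∎

### 5.3 Proof of Theorem 4

Sort the coordinates once and apply Proposition 11 recursively. For an absolute constant $c$, we have $\log s\le\lambda/2+c\lambda^{2/3}$. The nonrecursive cost per bend is $O(\lambda^{2/3}+\lambda/\log\beta)$.

Choose a constant $\lambda^*\ge2$ such that for all $\lambda\ge\lambda^*$ the proposition applies and $c\lambda^{2/3}\le\lambda/4$. Diagrams with at most $2^{\lambda^*}$ bends are evaluated directly. Define

$$\lambda_0=\log n_0,\qquad \lambda_{k+1}=\lambda_k/2+c\lambda_k^{2/3},$$

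and let $r$ be the first index with $\lambda_r\le\lambda^*$. Up to that index, the sequence decreases geometrically. Hence

$$r=O(\log\log n_0)\qquad\text{and}\qquad\sum_{k<r}\lambda_k^{-1/3}=O(1).$$

It follows that for every $k\le r$,

$$2^k\lambda_k=\lambda_0\prod_{j<k}\bigl(1+2c\lambda_j^{-1/3}\bigr)=O(\lambda_0).$$

At recursion depth $k$, each instance has at most $2^{\lambda_k}$ bends, and all instances together have at most $2^kn_0$ bends. The direct evaluations cost $O(2^rn_0)=O(n_0\lambda_0)$. The remaining cost is

$$
\sum_{k<r}O\!\left(2^kn_0\Bigl(\lambda_k^{2/3}+\frac{\lambda_k}{\log\beta}\Bigr)\right)
=O(n_0\lambda_0)\left(\sum_{k<r}\lambda_k^{-1/3}+\frac r{\log\beta}\right)
=O(n_0\log n_0),
$$

because $\log\beta=\Theta(\log\log n_0)$. ∎

## 6. Applications

### Proof of Theorem 2

Replace coordinates by ranks, breaking ties with red before blue. This preserves compatibility. Query coordinates are translated by binary search.

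Reverse the $y$-axis. A red point now *conflicts* with a blue point exactly when it lies to the right of and below it. A query quadrant has the form $Q=\{x\le X,\ y\ge Y\}$. By Kőnig's theorem, the largest compatible subset of a point set $P$ has size $|P|-\nu(P)$, where $\nu(P)$ is the size of a maximum matching of conflicting pairs.

*Greedy matching.* Process the red points from left to right. Match each to the lowest unmatched blue point that conflicts with it, if there is one.

This gives a maximum matching, by the usual exchange argument. Let $r$ be the leftmost red point with a conflict, and $b$ its lowest conflicting point. A maximum matching that leaves $r$ or $b$ unmatched can be modified to contain $rb$. If it instead contains $rb'$ and $r'b$, then $b'$ lies left of $r$ and above $b$, so it conflicts with $r'$. We can then use $rb$ and $r'b'$. Remove $r$ and $b$ and apply induction.

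*The diagram.* Give each blue point a wire that comes from the bottom side and turns right at the point. Give each red point a wire that comes from the left side and turns up at the point. Compute the strands by Theorem 4.

Replacing keys by $0$ and $1$ according to a threshold commutes with all comparators. A vertical segment carrying $1$, or a horizontal segment carrying $0$, is *inert*: it keeps its value and changes nothing that it crosses. When an upward $0$ meets a rightward $1$, the two segments trade values and both become inert.

*Quadrants.* Threshold the decreasing input so that exactly the red wires starting at height at least $Y$ receive $0$. Below height $Y$, every value is $1$. Above it, the initial segments of the wires, and all segments arriving from below, are inert. Each blue point there sends a $1$ rightward, and each red point sends a $0$ upward. That $0$ cancels the lowest surviving $1$ it meets.

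This is the greedy matching on the points with $y\ge Y$. Its restriction to $x\le X$ is the greedy matching on $Q$. So the top outputs with $x\le X$ and value $0$ correspond exactly to the unmatched red points of $Q$. The answer to the query is

$$\#\{\text{blue points in }Q\}+\#\{\text{LT strands starting at }y\ge Y\text{ and ending at }x\le X\}.$$

Both terms are dominance counts.

*Strips.* Compatibility is symmetric in the two original coordinates, so it suffices to treat strips $X_1\le x\le X_2$. Threshold so that exactly the blue wires starting at $x\ge X_1$ receive $1$. To the left of $X_1$, every value is $0$. To its right, the diagram performs the greedy matching on the points with $x\ge X_1$. A red wire outputs $1$ exactly when its point is matched. Thus the strip has matching number

$$\#\{\text{BT strands starting at }x\ge X_1\text{ and ending at }x\le X_2\},$$

again a dominance count.

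*Range LIS.* Ranking the pairs $(a_i,-i)$ turns the sequence into a permutation with the same strictly increasing subsequences. In the picture with reversed $y$-axis, place a blue point at $(3i+1,3a_i)$ and a red point at $(3i,3a_i+1)$. Blue point $i$ conflicts with red point $j$ exactly when $i<j$ and $a_i>a_j$.

This relation is a partial order whose antichains are the increasing subsequences. The largest antichain of an $m$-element order has size $m-\nu$, where $\nu$ is the matching number of this bipartite graph [Ful56]. So the LIS length of $a_l,\dots,a_r$ is $r-l+1$ minus the matching number of the strip $3l\le x\le3r+1$. ∎

### Proof of Theorem 1

We use the following reductions from [KM26, Sections 3, 4 and 6].

- Maximum weight clique among $n$ circle trapezoids, including recovery of the clique, reduces in $O(n\log n)$ time to $4n+1$ weighted quadrant queries on one set of $2n$ red and blue points. Each object contributes two points with its weight. A query asks for the maximum weight of a compatible subset of the quadrant.
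- For polygons with $N$ vertices in total, it reduces in $O(N\log N)$ time to $N+1$ such queries. Each polygon contributes one point per vertex, with its weight.
- Models of circle graphs and circular-arc graphs convert to circle trapezoid models with the same number of objects.

Replace each point of weight $w$ by $w$ coincident unit points of the same colour. A largest compatible set contains all copies of a point or none, so the query answers are unchanged. There are now $O(U)$ points and $O(U)$ queries, and Theorem 2 gives total time $O(U\log U)$. For unit weights, $U=n$, or $U=N$ for polygons. ∎

### Optimality

The $\Omega(n\log n)$ comparison lower bound is noted in [MPS26, KM26]. Here is a proof for distinct endpoints. For each permutation $\sigma$, take $n$ disjoint objects whose first and last endpoints satisfy

$$a_{\sigma(1)}<b_{\sigma(1)}<a_{\sigma(2)}<\dots<b_{\sigma(n)}.$$

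A correct algorithm must compare $b_{\sigma(i)}$ with $a_{\sigma(i+1)}$ for every $i$. Otherwise, exchanging these two endpoints would raise the clique number to two without changing any comparison outcome. These comparisons determine $\sigma$, so the decision tree has at least $n!$ leaves. The argument applies to all four classes. Computing even one LIS length also requires $\Omega(n\log n)$ comparisons [Fre75].
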